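\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,bbm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbbm{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
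\numberwithin{equation}{section}

\title{The Markov property for stochastic Volterra equations: arbitrary kernels and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Solutions of stochastic Volterra equations (SVEs) with nondegenerate noise are expected to be Markov only when the kernel is exponential. We prove this, in the natural filtration of the solution and for measurable drifts, in two settings. In the first, the diffusion coefficient is H\"older continuous and the kernel is any locally square-integrable function with zero in its support. In the second, the diffusion coefficient is only measurable and the kernel is, for instance, regularly varying or nonincreasing at zero. The common generalization of both statements is false: we construct a Markov solution for a continuous non-exponential kernel. For two fractional kernels with Hurst parameters $H^b$ in the drift and $H^\sigma\neq\frac12$ in the noise, Markov solutions are excluded for all measurable coefficients precisely when $H^\sigma\le H^b+\frac12$.
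\end{abstract}
{\small\textbf{Keywords:} stochastic Volterra equation; Markov property; measurable coefficients; Gaussian approximation; Girsanov's theorem; maximal function.}

\section{Introduction}

\subsection{Literature and Motivation}

Stochastic Volterra equations describe systems whose response to a random shock is spread over time by a kernel. They underlie rough volatility models \cite{ALP19,EER19}, and much of their theory is designed to cope with the absence of the Markov property. We consider $\R^d$-valued equations
\begin{equation}\label{eq:SVE}
X_t=g(t)+\int_0^tK^b(t-s)\,b(s,X_s)\,\dd s+\int_0^tK^\sigma(t-s)\,\sigma(s,X_s)\,\dd B_s,\quad t\in\R_+,
\end{equation}
driven by an $m$-dimensional Brownian motion on $(\Omega,\F,(\F_t)_{t\ge0},\P)$. The process $X$ is Markov with respect to a filtration $(\G_t)$ to which it is adapted if
\begin{equation}\label{eq:Markov}
\E[f(X_T)\,|\,\G_t]=\E[f(X_T)\,|\,X_t]\quad\text{a.s.}
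\end{equation}
for all $0\le t<T$ and all bounded Borel $f$. The smaller the filtration, the weaker this property. Its failure is therefore strongest in the natural filtration of $X$.

Although the right-hand side of \eqref{eq:SVE} involves the whole past, it is not easy to exclude that the relevant part of the past is a measurable function of $X_t$. General results are due to Friesen, Gerhold and Wiedermann. In \cite{FGWa} they treat the more restrictive time-homogeneous Markov property, by moment computations and a small-time limit theorem. The closest work to ours is \cite{FGWb}, where \eqref{eq:Markov} is disproved in the filtration of $(X,B)$ for H\"older continuous $b,\sigma$. For a single scalar kernel, \cite[Theorem~1.1]{FGWb} assumes regular variation with index $H-\frac12$, $H\in(0,1)$, and a completely monotone derivative of some order whose Bernstein measure has sufficiently rich support. For two scalar kernels, \cite[Theorem~1.2]{FGWb} assumes $H^b,H^\sigma\in(0,1)$, $H^\sigma\neq\frac12$, $|H^b-H^\sigma|<\frac12$, a scaling bound, and a balance condition involving the H\"older exponents. Whether \eqref{eq:Markov} forces an exponential kernel is not decided there. This is the question that we address.

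\subsection{Discussion of the results}

The following condition is in force throughout Sections 1--4.
\begin{enumerate}
\item[(A)] $K^b,K^\sigma\in L^2_{\rm loc}(\R_+;\R^{d\times d})$, and $G(h):=\int_0^hK^\sigma(u)K^\sigma(u)\tp\dd u$ is positive definite for every $h>0$. The coefficients $b,\sigma$ are Borel and of linear growth in $x$, locally uniformly in $t$. The curve $g$ is continuous, $\F_0$-measurable and locally bounded in $L^2(\Omega)$, and $X$ is a continuous weak solution of \eqref{eq:SVE}.
\end{enumerate}
No uniqueness is assumed. For $K^\sigma=k\id$, the condition on $G$ says that zero lies in the support of $k$. It is needed, since $k=\1_{[1,\infty)}$ produces a delayed Brownian motion. Our nondegeneracy assumption is
\begin{equation}\label{eq:ND}
\int_0^\infty\P\big[\det(\sigma\sigma\tp)(t,X_t)\neq0\big]\,\dd t>0 .
\end{equation}
For $d=1$ it only says that the noise does not vanish identically. In \cite{FGWb}, nondegeneracy is imposed at one time $t_0$. As \eqref{eq:SVE} does not depend on the values of $\sigma$ at a single time, we read that assumption together with continuity in time, and it then implies \eqref{eq:ND}.

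We first state our results for scalar kernels. The matrix versions are Theorems~\ref{thm:equal} and~\ref{thm:two}.

\begin{theorem}[$K^b=K^\sigma$ scalar-valued]\label{thm:intro1}
Let $K^b=K^\sigma=k\id$, let $g$ be deterministic, and suppose that \eqref{eq:ND} and one of the following conditions hold:
\begin{enumerate}
\item[(a)] $\sigma$ is continuous, and locally H\"older continuous in $x$, locally uniformly in $t$;
\item[(b)] near zero, $k$ is regularly varying with index $H-\frac12$ for some $H>0$, or $|k|$ is nonincreasing, or $|k|$ lies between two positive constants.
\end{enumerate}
If $X$ is Markov in its natural filtration, then $k(t)=k_0e^{\lambda t}$ a.e.\ for some $k_0,\lambda\in\R$.
\end{theorem}

Part (a) asks nothing of the kernel beyond (A), and part (b) asks nothing of the coefficients beyond (A) and \eqref{eq:ND}. Conversely, for $k(t)=k_0e^{\lambda t}$ the process $X-g$ solves an ordinary SDE, and so $X$ is Markov whenever the corresponding martingale problem is well posed. In that case Theorem~\ref{thm:intro1} characterizes the Markov property.

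\begin{theorem}[general scalar-valued case]\label{thm:intro2}
Let $K^a=k^a\id$ for $a\in\{b,\sigma\}$, where $k^a$ is regularly varying at zero with index $H^a-\frac12$, $H^a>0$, and $H^\sigma\ne\frac12$. Let $g$ be deterministic, and suppose that \eqref{eq:ND} and one of the following conditions hold:
\begin{enumerate}
\item[(a)] $\sqrt t\,|k^b(t)|=O(|k^\sigma(t)|)$ as $t\searrow0$;
\item[(b)] $b$ is $\chi$-H\"older continuous in $x$, locally uniformly in $t$, where $\chi\in(0,1]$ and $(1-\chi)H^\sigma<H^b+\frac12$.
\end{enumerate}
Then $X$ is not Markov in its natural filtration.
\end{theorem}

Condition (a) holds if $H^\sigma<H^b+\frac12$, and for pure powers also if $H^\sigma=H^b+\frac12$. For Lipschitz drifts, (b) allows all $H^b$ and $H^\sigma$. In particular, the conclusions of \cite[Theorems 1.1 and 1.2]{FGWb} hold for measurable coefficients and in the natural filtration, and the balance condition there can be omitted.

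One would like to drop both alternatives in Theorem~\ref{thm:intro1}. The next result shows that this is impossible, and that the restrictions in Theorem~\ref{thm:intro2}(a) are needed.

\begin{theorem}[Markov solutions]\label{thm:intro3}
Let $d=m=1$ and $g=0$. In each of the following cases, \eqref{eq:SVE} has a continuous solution that is adapted to the Brownian filtration and Markov with respect to it.
\begin{enumerate}
\item[(a)] $\sigma(t,x)=\1_{\mathsf F}(t)$ for any given closed nowhere dense $\mathsf F\subset\R_+$, the drift is a suitable bounded Borel function, and $k^b=k^\sigma=k$ is a suitable bounded, continuous, nondecreasing kernel with $k(0)=0$ that is positive and smooth on $(0,\infty)$.
\item[(b)] $\sigma=1$, $k^a(t)=t^{H^a-1/2}/\Gamma(H^a+\frac12)$ with any $H^b>0$ and $H^\sigma>H^b+\frac12$, and the drift is a suitable bounded Borel function.
\item[(c)] $\sigma=1$, $b(t,x)=x$, $k^b\in L^2_{\rm loc}$ is arbitrary, and $k^\sigma(t)=1-\int_0^tk^b(u)\,\dd u$.
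\end{enumerate}
\end{theorem}

In (a), condition \eqref{eq:ND} holds when $\mathsf F$ has positive measure. In (a) and (b), the single value $X_t$ determines the entire Brownian path on $[0,t]$. Part (c) explains the exclusion of $H^\sigma=\frac12$, here and in \cite{FGWb}.

Some borderline cases remain open. We do not treat a continuous $\sigma$ without a square Dini modulus when the kernel also violates condition \eqref{eq:max} below. We do not know whether the bound in Theorem~\ref{thm:intro2}(b) is optimal, and we do not classify the Markov solutions for $k^b\ne k^\sigma$ and $H^\sigma=\frac12$.

\subsection{Gaussian approximation and methodology}

We start from an observation of \cite{FGWb}: if $X$ is Markov, then replacing the kernels by linear combinations of their translates yields a random variable $Z_t$ that is a function of $X_t$. In \cite{FGWb} this is contradicted by a density for $(X_t,Z_t)$, obtained by freezing the coefficients on one short interval in the spirit of \cite{FP10}. The balance conditions arise in that step.

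We do not construct a joint density. Instead we show that, given $\F_{t-h}$, a slightly blurred version of $(X_t,Z_t)$ is close in total variation to a nondegenerate Gaussian vector. Following Eldan, Mikulincer and Zhai \cite{EMZ20}, we turn a martingale error into a drift and apply Girsanov's theorem; see also \cite{Leh13}. The additional ingredient is a feedback rule that makes the total quadratic variation known in advance. The resulting bound involves only the \emph{updates} of the forecast of the remaining variance. For H\"older continuous $\sigma$, these are square summable on the scales defined by $\det G$, however irregular $G$ is. For measurable $\sigma$ one cannot work at a prescribed time, since even diffusions with continuous coefficients may have singular transition probabilities \cite{FK81}. We then average over $t$, as in Krylov's estimates \cite{Kry80}, and combine martingale orthogonality with the Hardy--Littlewood maximal inequality.

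\subsection{Notation}

The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm, and symmetric matrices are ordered as quadratic forms. The filtration $(\F_t)$ satisfies the usual conditions, and $\E_s=\E[\,\cdot\,|\F_s]$. We take c\`adl\`ag versions of martingales and jointly measurable versions of conditional expectations. We write $\lesssim$ for an inequality up to a constant, and abbreviate $K=K^\sigma$ and $M_t=\int_0^t\sigma(s,X_s)\,\dd B_s$. A measurable $k$ is regularly varying at zero with index $\rho$ if it has a fixed strict sign near zero and $k(\lambda t)/k(t)\to\lambda^\rho$ as $t\searrow0$ for all $\lambda>0$. The usual stopping and Gronwall argument (cf.\ \cite[Lemma 3.1]{ALP19}) shows that (A) implies $\sup_{t\le T}\E|X_t|^2<\infty$ for all $T$.

\subsection{Structure of the work}

Section~\ref{sec:gauss} contains the Gaussian approximation for general martingales. Section~\ref{sec:failure} applies it to SVEs and proves the main result for equal matrix kernels. Section~\ref{sec:appl} treats scalar and regularly varying kernels and proves Theorems~\ref{thm:intro1} and~\ref{thm:intro2}. The examples of Theorem~\ref{thm:intro3} are constructed in Section~\ref{sec:counter}.

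\section{Gaussian approximation of martingales}\label{sec:gauss}

Fix $r<t$. Let $\Phi$ be a progressively measurable $\R^{n\times m}$-valued process such that $\int_r^t|\Phi_s|^2\dd s$ is bounded, and put $A=\Phi\Phi\tp$. Let $R$ be a square-integrable $\R^n$-valued martingale on $[r,t]$ with $R_r=0$ and $R_{t-}=R_t$, and let $\Sigma\ge0$ be a deterministic matrix. Define
\[
Y_s=\int_r^s\Phi_v\,\dd B_v+R_s,\qquad N_s=\E_s\int_r^tA_v\,\dd v,\qquad C_s=\Sigma+N_s-\int_r^sA_v\,\dd v .
\]
Thus $C_s-\Sigma$ is the forecast at time $s$ of the remaining quadratic variation of the stochastic integral. Given a deterministic continuous family $(D_s)_{s\in[r,t)}$ of positive definite matrices, set
\begin{gather*}
p=\P[\,C_s\not\ge D_s\text{ for some }s\in[r,t)\,],\\
\cS=\E\int_{(r,t)}\tr(D_s^{-1}\dd N_s\,D_s^{-1}\dd N_s),\qquad \cT=\E\int_{(r,t)}\tr(D_s^{-1}\dd[R]_s).
\end{gather*}
Products of differentials stand for quadratic covariations, and $N$ and $R$ may jump. We shall use that $\tr(USUS)$ is increasing in $U\geq 0$ for symmetric $S$.

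\begin{proposition}\label{prop:gauss}
Suppose that $\Lambda=\cS+\cT<\infty$. On an extension of the probability space, let $\xi$ be a standard Gaussian vector in $\R^n$ independent of $\F_t$. There exist a stopping time $\tau\in[r,t]$, an $\F_t$-measurable matrix $\Theta\ge0$ and a probability measure $\Q$ such that:
\begin{enumerate}
\item[(i)] $\P[\tau<t]\le p+14\Lambda$, and on $\{\tau=t\}$ we have $C_r\ge D_r$ and $\Theta\le2\Sigma$;
\item[(ii)] under $\Q$ and given $\F_r$, the vector $Y_\tau+\Theta^{1/2}\xi$ has the law $\mathcal N(0,C_r)$;
\item[(iii)] $|\P[E]-\Q[E]|\le2\sqrt\Lambda$ for every event $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the $\F_r$-measurable event $\{C_r\not\ge D_r\}$ take $\tau=r$ and $\Theta=C_r$, and let the quantities $\Delta,\zeta,\vartheta,\eta$ below be zero. On its complement we proceed as follows.

\textit{Step 1.} Let $\tau_0=t\wedge\inf\{s\in[r,t):C_s\not\ge D_s\}$. For $s\le\tau_0$ with $s<t$ define
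\[
\Pi_s=C_r^{-1}+\int_r^sC_v^{-1}A_vC_v^{-1}\dd v,\qquad\Theta_s=\Pi_s^{-1},\qquad\Delta_s=\Pi_sC_s-\id .
\]
For $s<\tau_0$ put $J_s=\Pi_s-C_s^{-1}$ and $\Psi_s=\Theta_sC_s^{-1}\Phi_s$, and let
\[
\zeta_s=\int_r^sJ_v\Phi_v\,\dd B_v+\int_r^s\Pi_v\,\dd R_v,\qquad\vartheta_s=\Psi_s\tp\zeta_s .
\]
Then $\dd\Theta=-\Psi\Psi\tp\dd s$ and $\Theta\,\dd\zeta=\dd Y-\Psi\,\dd B$. Integration by parts yields
\begin{equation}\label{eq:rep}
Y_s=\int_r^s\Psi_v(\dd B_v+\vartheta_v\dd v)+\Theta_s\zeta_s,\qquad\int_r^s\Psi_v\Psi_v\tp\dd v+\Theta_s=C_r .
\end{equation}
Let $\tau$ be the minimum of $\tau_0$ and the first time at which $\tr(\Delta_s^2)\ge\frac14$ or $\int_r^s|\vartheta_v|^2\dd v\ge1$. Since $\Delta$ is similar to the symmetric matrix $\Pi^{1/2}C\Pi^{1/2}-\id$, we have $\tr(\Delta^2)\geq0$ and
\begin{equation}\label{eq:comp}
\Theta_s\le2C_s,\qquad\Pi_s\le\tfrac32D_s^{-1},\qquad s<\tau .
\end{equation}
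By continuity, the second bound persists at $s=\tau$ when $\tau<t$.

\textit{Step 2.} We have $\Delta=JC$ and $\dd\Delta=-JA\,\dd s+\Pi\,\dd N$. Therefore
\[
\dd\tr(\Delta^2)=-2\tr(JCJA)\,\dd s+2\tr(\Delta_-\Pi\,\dd N)+\tr(\Pi\,\dd N\,\Pi\,\dd N),
\]
where $\tr(JCJA)\ge0$. With \eqref{eq:comp} we obtain, for $s<t$,
\begin{equation}\label{eq:lyap}
\E\tr(\Delta_{s\wedge\tau}^2)+2\,\E\int_r^{s\wedge\tau}\tr(JCJA)\,\dd v\le\tfrac94\cS .
\end{equation}
Next, $\dd(\zeta\tp\Theta\zeta)=-|\vartheta|^2\dd s+2\zeta_-\tp\Theta\,\dd\zeta+\tr(\Theta\,\dd[\zeta])$, and by \eqref{eq:comp}
\[
\tr(\Theta\,\dd[\zeta])\le2\tr(J\Theta JA)\,\dd s+2\tr(\Pi\,\dd[R])\le4\tr(JCJA)\,\dd s+3\tr(D^{-1}\dd[R]).
\]
Localization, Fatou's lemma and \eqref{eq:lyap} give
\begin{equation}\label{eq:energy}
\E\Big[\int_r^{s\wedge\tau}|\vartheta_v|^2\dd v+|\Theta_{s\wedge\tau}^{1/2}\zeta_{s\wedge\tau}|^2\Big]\le5\Lambda .
\end{equation}
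Markov's inequality applied to \eqref{eq:lyap} and \eqref{eq:energy} shows that $\P[\tau<t]\le p+9\cS+5\Lambda$. As $s\nearrow t$, the matrices $\Theta_{s\wedge\tau}$ decrease to a limit $\Theta$. Since $\int_r^tA_v\dd v$ is $\F_{t-}$-measurable, $C_s\to\Sigma$. Hence $\Theta\le2\Sigma$ on $\{\tau=t\}$, which proves (i).

\textit{Step 3.} We have $Y_{s\wedge\tau}\to Y_\tau$, $\int_r^\tau|\Psi|^2\dd v\le\tr C_r$ and $\int_r^\tau|\vartheta|^2\dd v\le1$. So \eqref{eq:rep} shows that $\Theta_{s\wedge\tau}\zeta_{s\wedge\tau}$ converges to some $y$. Fix $s_j\nearrow t$. By \eqref{eq:energy} and Fatou's lemma, $L=\liminf_j|\Theta^{1/2}_{s_j\wedge\tau}\zeta_{s_j\wedge\tau}|$ is finite a.s. Passing pathwise to a convergent subsequence, we see that $y=\Theta^{1/2}\eta$ has a solution of norm $L$. Let $\eta$ be the solution of minimal norm. It is $\F_t$-measurable, and
\[
\E\Big[\int_r^\tau|\vartheta_v|^2\dd v+|\eta|^2\Big]\le5\Lambda .
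\]
Define the probability measure $\Q$ by
\[
\frac{\dd\Q}{\dd\P}=\exp\Big(-\int_r^\tau\vartheta_v\cdot\dd B_v-\frac12\int_r^\tau|\vartheta_v|^2\dd v-\eta\cdot\xi-\frac12|\eta|^2\Big).
\]
The relative entropy of $\P$ with respect to $\Q$ is at most $\frac52\Lambda$, so Pinsker's inequality gives (iii). Under $\Q$, the process $\wt B=B+\int_r^{\cdot\wedge\tau}\vartheta_v\dd v$ is an $(\F_s)$-Brownian motion on $[r,t]$, and $\wt\xi=\xi+\eta$ is standard Gaussian and independent of $\F_t$. By \eqref{eq:rep},
\[
Y_\tau+\Theta^{1/2}\xi=\int_r^\tau\Psi\,\dd\wt B+\Theta^{1/2}\wt\xi,\qquad\Theta=C_r-\int_r^\tau\Psi\Psi\tp\dd v .
\]
Integrating out $\wt\xi$, the conditional characteristic function of this vector at $x\in\R^n$ is
\[
e^{-x\tp C_rx/2}\;\E_\Q\Big[\exp\Big(i\int_r^\tau x\tp\Psi\,\dd\wt B+\frac12\int_r^\tau|\Psi\tp x|^2\dd v\Big)\,\Big|\,\F_r\Big].
\]
The exponential is the terminal value of a bounded martingale started at $1$. This proves (ii).
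\end{proof}

\begin{corollary}\label{cor:graph}
Let $n=d+1$ and $\Sigma=\varepsilon^2e_ne_n\tp$, and write $Y_t=(Y',Y'')\in\R^d\times\R$. Let $\kappa^2=\min\{x\tp D_rx:x_n=1\}$. Then every $\F_r\otimes\mathcal B(\R^d)$-measurable function $F$ satisfies
\[
\P[Y''=F(Y')]\le p+18\sqrt{\cS+\cT}+4\varepsilon/\kappa .
\]
\end{corollary}

\begin{proof}
We may assume that $\Lambda\le1$. Write $Y_\tau+\Theta^{1/2}\xi=(\widehat Y',\widehat Y'')$, and let $E=\{\tau=t,\ Y''=F(Y')\}$. On $E$, the matrix $\Theta$ is a multiple of $e_ne_n\tp$ with factor at most $2\varepsilon^2$. Hence
\[
E\cap\{|\xi_n|\le1\}\subseteq\big\{C_r\ge D_r,\ |\widehat Y''-F(\widehat Y')|\le\sqrt2\,\varepsilon\big\}.
\]
The left-hand side has $\P$-probability at least $\P[E]/2$. Under $\Q$, given $\F_r$ and $\widehat Y'$, the variable $\widehat Y''$ is Gaussian with variance $\min\{x\tp C_rx:x_n=1\}$. So the right-hand side has $\Q$-probability at most $2\varepsilon/\kappa$. By (iii), $\P[E]\le4\varepsilon/\kappa+4\sqrt\Lambda$, and (i) completes the proof.
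\end{proof}

\section{Failure of the Markov property}\label{sec:failure}

\subsection{Admissible pairs}

From now on, $\G_t$ is the completion of the $\sigma$-algebra generated by $g$ and $(X_s,M_s)_{s\le t}$. In this section and the next, ``Markov'' refers to $(\G_t)$ unless stated otherwise.

\begin{lemma}\label{lem:filtration}
If $g$ is deterministic and $K$ is diagonal, then $(\G_t)$ is the completed natural filtration of $X$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:SVE} in time and using the stochastic Fubini theorem, we see that $\int_0^sK(s-v)M_v\,\dd v$, $s\le t$, is a measurable functional of $(X_s)_{s\le t}$. Titchmarsh's theorem \cite{Tit26} states that if $f_1\ast f_2=0$ on $[0,t]$ for integrable $f_1,f_2$, then $f_i=0$ a.e.\ on $[0,t_i]$ for some $t_1+t_2\ge t$. Zero lies in the support of each diagonal entry of $K$, so $f\mapsto K\ast f$ is a continuous injection of $C([0,t];\R^d)$ into itself. By the Lusin--Souslin theorem it has a Borel left inverse.
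\end{proof}

The following notion and Lemma~\ref{lem:forward} are taken, in simplified form, from \cite[Section~4]{FGWb}.

\begin{definition}
A pair $(\ell^b,\ell)$ of $\R^{1\times d}$-valued functions is \emph{admissible} if there are finitely many $c_j\in\R^d$ and $z_j\ge0$ with $\ell^b=\sum_jc_j\tp K^b(z_j+\cdot)$ and $\ell=\sum_jc_j\tp K(z_j+\cdot)$. For such a pair, put
\[
Z_t=\sum_jc_j\tp g(t+z_j)+\int_0^t\ell^b(t-s)\,b(s,X_s)\,\dd s+\int_0^t\ell(t-s)\,\dd M_s .
\]
\end{definition}

\begin{lemma}\label{lem:forward}
If $X$ is Markov, then for every $t$ the variable $Z_t$ is a.s.\ a Borel function of $X_t$.
\end{lemma}

\begin{proof}
The variable $Z_t$ is $\G_t$-measurable and $\G_t\subseteq\F_t$. Conditioning \eqref{eq:SVE} therefore gives
\[
Z_t=\sum_jc_j\tp\Big(\E[X_{t+z_j}|\G_t]-\int_t^{t+z_j}K^b(t+z_j-s)\,\E[b(s,X_s)|\G_t]\,\dd s\Big).
\]
By \eqref{eq:Markov}, all conditional expectations lie in the closed subspace of $L^2(\Omega)$ consisting of functions of $X_t$.
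\end{proof}

The memory of the kernels enters only through the following condition.
\begin{enumerate}
\item[(M)] There are $\kappa_0>0$ and, for all small $h>0$, admissible pairs $(\ell_h^b,\ell_h)$ with
\[
\|\ell_h\|_{L^2(0,h)}=1,\qquad\inf_{x\in\R^d}\|\ell_h-x\tp K\|_{L^2(0,h)}\ge\kappa_0,\qquad\lim_{h\searrow0}\|\ell_h^b\|_{L^1(0,h)}=0 .
\]
\end{enumerate}

\begin{lemma}\label{lem:memory}
If $K^b=K$, then either (M) holds, or $K(t)=e^{t\mathsf A}K_0$ a.e.\ for some $\mathsf A,K_0\in\R^{d\times d}$.
\end{lemma}

\begin{proof}
Suppose first that for each $h$, some row of some $K(z+\cdot)$ is not in the span of the rows of $K$ in $L^2(0,h)$. Subtract its orthogonal projection onto that span and normalize. This gives (M) with $\kappa_0=1$, because $\|\ell^b_h\|_{L^1(0,h)}\le\sqrt h$.

Otherwise there is $h>0$ such that $K(z+\cdot)=U(z)K$ a.e.\ on $(0,h)$ for every $z\ge0$. Here $U(z)=\int_0^hK(z+v)K(v)\tp\dd v\,G(h)^{-1}$ is continuous and $U(0)=\id$. For $z'<h$ and a.e.\ $v\in(0,h-z')$,
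\[
U(z+z')K(v)=K(z+z'+v)=U(z)U(z')K(v).
\]
Since $G(h-z')$ is invertible, $U(z+z')=U(z)U(z')$. By iteration $U$ is a semigroup, so $U(z)=e^{z\mathsf A}$. The function $\overline K(t)=e^{-t\mathsf A}K(t)$ then satisfies $\overline K(z+v)=\overline K(v)$ for all $z\ge0$ and a.e.\ $v\in(0,h)$. By Fubini's theorem it is a.e.\ constant.
\end{proof}

\subsection{A local estimate}\label{sec:local}

Assume (M). Fix a small $h>0$, a time $t\ge h$, and constants $c>0$, $\varepsilon\in(0,1)$, and put $r=t-h$. Let $\beta$ and $\varsigma$ be bounded progressively measurable processes, which will be localized versions of $b(v,X_v)$ and $\sigma(v,X_v)$. Set $a=\varsigma\varsigma\tp$ and
\[
\Omega'=\{\beta_v=b(v,X_v)\text{ and }\varsigma_v=\sigma(v,X_v)\text{ for all }v\in[r,t]\}.
\]
Let $\wt K$ and $\wt K^b$ be obtained from $K$ and $K^b$ by appending the rows $\ell_h$ and $\ell_h^b$. We use Section~\ref{sec:gauss} with $n=d+1$ and
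\begin{align*}
\Phi_s&=\wt K(t-s)\varsigma_s,& R_s&=\E_s\int_r^t\wt K^b(t-v)(\beta_v-\E_r\beta_v)\,\dd v,\\
\Sigma&=\varepsilon^2e_ne_n\tp,& D_s&=c\int_0^{t-s}\wt K(v)\wt K(v)\tp\dd v+\tfrac12\Sigma .
\end{align*}
Note that $R_t$ is $\F_{t-}$-measurable, so $R_{t-}=R_t$. On $\Omega'$, the vector $(X_t,Z_t)-Y_t$ agrees a.s.\ with an $\F_r$-measurable vector. If $X$ is Markov, Lemma~\ref{lem:forward} thus gives $Y''=F(Y')$ a.s.\ on $\Omega'$ for some $F$ as in Corollary~\ref{cor:graph}. Since $\kappa^2\ge c\kappa_0^2$,
\begin{equation}\label{eq:key}
X\text{ Markov}\quad\Longrightarrow\quad\P[\Omega']\le p+18\sqrt{\cS+\cT}+\frac{4\varepsilon}{\sqrt c\,\kappa_0}.
\end{equation}
We will keep $\P[\Omega']$ above a constant $p_0>0$, with $p_0$ and $c$ independent of $h$ and $\varepsilon$, and arrange that $p+\cS+\cT\to0$ as $h\searrow0$ for each fixed $\varepsilon$. For small $\varepsilon$ this contradicts \eqref{eq:key}. Implicit constants may depend on $\varepsilon$, but not on $h$ or $t$.

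For $x\in\R^d$ and $y\in\R$, the triangle inequality in $L^2(0,t-s)$ gives
\[
x\tp G(t-s)x+y^2\le2\|x\tp K+y\ell_h\|^2_{L^2(0,t-s)}+3y^2 .
\]
Hence $D_s^{-1}\lesssim\widehat D_s^{-1}$, where $\widehat D_s=\diag(G(t-s),1)$. Put
\[
w_s(v)=|G(t-s)^{-1/2}K(t-v)|^2+|\ell_h(t-v)|^2,\qquad\text{so that }\int_s^tw_s(v)\,\dd v\le d+1 .
\]
For every matrix-valued function $\psi$,
\begin{equation}\label{eq:weight}
\Big|\widehat D_s^{-1/2}\int_s^t\wt K(t-v)\psi_v\wt K(t-v)\tp\dd v\;\widehat D_s^{-1/2}\Big|\le\int_s^tw_s(v)|\psi_v|\,\dd v .
\end{equation}
Given times $s_i<s_{i+1}$, write $\delta_i=\E_{s_{i+1}}-\E_{s_i}$. As $\delta_ia_v$ and $\delta_i\beta_v$ vanish for $v\le s_i$,
\begin{equation}\label{eq:incr}
N_{s_{i+1}}-N_{s_i}=\int_{s_i}^t\wt K(t-v)\,\delta_ia_v\,\wt K(t-v)\tp\dd v,\qquad R_{s_{i+1}}-R_{s_i}=\int_{s_i}^t\wt K^b(t-v)\,\delta_i\beta_v\,\dd v .
\end{equation}
Let $R'$ consist of the first $d$ coordinates of $R$. Since $\beta$ is bounded,
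\begin{equation}\label{eq:T}
\cT\lesssim\cT'+\|\ell^b_h\|_{L^1(0,h)}^2,\qquad\cT'=\E\int_{(r,t)}\tr\big(G(t-s)^{-1}\dd[R']_s\big).
\end{equation}
By (M), it suffices to control $p$, $\cS$ and $\cT'$.

The quantities $\cS$ and $\cT'$ are Stieltjes integrals of continuous deterministic weights against the covariance functions of $N$ and $R'$. They are therefore bounded by the lower limits of their Riemann sums. With $s_i=i2^{-j}$, and sums over all $i$ such that $r\le s_i<s_{i+1}<t$, we get
\begin{align}
\cS&\lesssim\liminf_{j\to\infty}\sum_i\E\Big(\int_{s_i}^tw_{s_i}(v)|\delta_ia_v|\,\dd v\Big)^2,\label{eq:Ssum}\\
\cT'&\le\liminf_{j\to\infty}\sum_i\E\Big|\int_{s_i}^tG(t-s_i)^{-1/2}K^b(t-v)\,\delta_i\beta_v\,\dd v\Big|^2.\label{eq:Tsum}
\end{align}
If $K^b=K$, the Cauchy--Schwarz inequality and the orthogonality of martingale differences yield
\begin{equation}\label{eq:Tequal}
\cT'\le d\int_r^t\E|\beta_v-\E_r\beta_v|^2\dd v\lesssim h .
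\end{equation}

\subsection{Averaging in time}

For measurable $\sigma$ we impose the kernel condition
\begin{equation}\label{eq:max}
\limsup_{h\searrow0}\int_0^h\esssup_{u\le v\le h}|G(h)^{-1/2}K(v)|^2\,\dd u<\infty .
\end{equation}
Without the supremum, the integral would equal $d$. The analogous condition for the drift is
\begin{equation}\label{eq:maxb}
\limsup_{h\searrow0}\int_0^h\esssup_{u\le v\le h}|G(h)^{-1/2}K^b(v)|\,\dd u<\infty .
\end{equation}
We call a quantity \emph{small on average} if it is bounded by a measurable function of $t$ whose mean over $I_h=(r_0+h,r_0+2h)$ tends to zero with $h$. A finite sum of such quantities tends to zero along suitable $t=t(h)\in I_h$.

\begin{lemma}\label{lem:average}
Assume (M), \eqref{eq:ND} and \eqref{eq:max}. There are $r_0,c,p_0>0$ and processes $\beta,\varsigma$, all independent of $h$ and $\varepsilon$, such that $\P[\Omega']\ge p_0$ for all small $h$ and $t\in I_h$, and such that $p$ and $\cS$ are small on average. Here $\beta_v=b(v,\pi X_v)$, where $\pi$ is the projection onto a closed ball. If \eqref{eq:maxb} holds, then $\cT'$ is small on average as well.
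\end{lemma}

\begin{proof}
By \eqref{eq:ND}, there are $L,c>0$ such that the event
\[
\Omega_0=\{|X_{r_0}|<L,\ (\sigma\sigma\tp)(r_0,X_{r_0})\ge2c\id\}
\]
has positive probability for all $r_0$ in a set of positive measure. Let $\pi$ be the projection onto $\{|x|\le L\}$. In this set choose a Lebesgue point $r_0>0$ of the locally bounded $L^2(\Omega)$-valued map $v\mapsto(\sigma\sigma\tp,b)(v,\pi X_v)$. For $v\in[r_0,r_0+1]$ put $\beta_v=b(v,\pi X_v)$. Let $\varsigma_v=\sigma(v,\pi X_v)$ on $\Omega_0$, and let $\varsigma_v$ be a constant matrix with $\varsigma_v\varsigma_v\tp=2c\id$ elsewhere. Then $a_{r_0}\ge2c\id$, and
\[
\omega(h):=\frac1h\int_{r_0}^{r_0+2h}\E\big[|a_v-a_{r_0}|^2+|\beta_v-\beta_{r_0}|^2\big]\,\dd v\longrightarrow0 .
\]
Path continuity gives $\P[\Omega']\ge p_0:=\P[\Omega_0]/2$ for small $h$.

For a function $\psi$ on $[r_0,r_0+2h]$ and $t\in I_h$ define
\[
\mathcal U\psi(t)=\sup_{0<y\le h}\frac1y\int_{t-y}^t|\psi_v|\,\dd v+\int_0^h|\ell_h(v)|^2|\psi_{t-v}|\,\dd v .
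\]
The Hardy--Littlewood maximal inequality in $L^2$ and Young's inequality give
\begin{equation}\label{eq:HL}
\int_{I_h}\mathcal U\psi(t)^2\,\dd t\lesssim\int_{r_0}^{r_0+2h}|\psi_v|^2\dd v .
\end{equation}
By \eqref{eq:max}, the first summand of $w_s(v)$ is dominated by a nonincreasing function of $t-v$ with uniformly bounded integral. Such a function is a mixture of indicators of intervals $(0,y)$. Hence
\begin{equation}\label{eq:dom}
\int_s^tw_s(v)|\psi_v|\,\dd v\lesssim\mathcal U\psi(t),\qquad t-h\le s<t .
\end{equation}
Insert this into \eqref{eq:Ssum} and extend the sum to all dyadic cells in $[r_0,r_0+2h]$. Then
\[
\cS\lesssim\liminf_{j\to\infty}\sum_i\E\big[\mathcal U(\delta_ia)(t)^2\big],
\]
and the functions $\delta_ia$ do not depend on $t$. By Fatou's lemma, \eqref{eq:HL} and $\sum_i\E|\delta_ia_v|^2\le\E|a_v-a_{r_0}|^2$, the right-hand side has mean $\lesssim\omega(h)$ over $I_h$. Under \eqref{eq:maxb}, the same argument applies to \eqref{eq:Tsum}, with $\beta$ in place of $a$.

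Finally, $\overline C_s=\Sigma+\int_s^t\wt K(t-v)a_{r_0}\wt K(t-v)\tp\dd v$ satisfies $\overline C_s\ge2D_s$. If $C_s\not\ge D_s$, then \eqref{eq:weight} and \eqref{eq:dom} give
\[
1<|D_s^{-1/2}(C_s-\overline C_s)D_s^{-1/2}|\lesssim\E_s\big[\mathcal U(a-a_{r_0})(t)\big].
\]
By right-continuity, the second inequality holds a.s.\ for all $s\in[r,t)$ simultaneously. Doob's inequality yields $p\lesssim\E[\mathcal U(a-a_{r_0})(t)^2]$, which has mean $\lesssim\omega(h)$ by \eqref{eq:HL}.
\end{proof}

\subsection{Equal kernels}

The following is our main result for matrix kernels.

\begin{theorem}\label{thm:equal}
Let $K^b=K^\sigma=K$, and suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] There are $x_0\in\R^d$, $0<\rho<t_0$, $c>0$ and a concave increasing function $\varpi$ with $\varpi(0)=0$ such that $\P[|X_{t_0}-x_0|<\rho]>0$,
\[
(\sigma\sigma\tp)(s,x)\ge2c\id,\qquad|\sigma(s,x)-\sigma(s,y)|^2\le\varpi(|x-y|^2)
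\]
for $s\in[t_0-\rho,t_0]$ and $|x-x_0|,|y-x_0|\le2\rho$, and
\begin{equation}\label{eq:Dini}
\int_0^1\varpi(\tr G(u))\,\dd\log\det G(u)<\infty .
\end{equation}
\item[(b)] Conditions \eqref{eq:ND} and \eqref{eq:max} are satisfied.
\end{enumerate}
If $X$ is Markov, then $K(t)=e^{t\mathsf A}K_0$ a.e.\ for some $\mathsf A,K_0\in\R^{d\times d}$.
\end{theorem}

\begin{proof}
Suppose that $K$ is not of this form. Then (M) holds by Lemma~\ref{lem:memory}, and $\cT\to0$ by \eqref{eq:T} and \eqref{eq:Tequal}. In case (b), Lemma~\ref{lem:average} contradicts \eqref{eq:key}.

In case (a), take $t=t_0$, $\beta_v=b(v,\pi X_v)$ and $\varsigma_v=\sigma(v,\pi X_v)$, where $\pi$ is the projection onto $\{|x-x_0|\le2\rho\}$. By path continuity, $\P[\Omega']$ is bounded away from zero for small $h$. Since $a\ge2c\id$, we have $p=0$. It remains to show that $\cS\to0$.

The moment bound and \eqref{eq:SVE} give $\E|X_v-\E_sX_v|^2\lesssim\tr G(v-s)$ for $s\le v\le t$. Comparing $a_v$ with $(\sigma\sigma\tp)(v,\pi\E_sX_v)$ and using the concavity of $\varpi$, we find
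\begin{equation}\label{eq:var}
\E|a_v-\E_sa_v|^2\lesssim\varpi(\tr G(t-s)),\qquad r\le s\le v\le t .
\end{equation}
Choose $h=u_0>u_1>\cdots$ with $\det G(u_{i+1})=\frac12\det G(u_i)$. Then $u_i\searrow0$. The eigenvalues of $G(u_i)^{-1}G(u_{i+1})$ lie in $(0,1]$ and have product $\frac12$, so $G(u_{i+1})\ge\frac12G(u_i)$. With $s_i=t-u_i$, this gives $\widehat D_s^{-1}\le2\widehat D_{s_i}^{-1}$ on $(s_i,s_{i+1}]$. By \eqref{eq:weight}, \eqref{eq:incr}, Cauchy--Schwarz and \eqref{eq:var},
\[
\cS\lesssim\sum_{i\ge0}\int_{s_i}^tw_{s_i}(v)\,\E|\delta_ia_v|^2\dd v\lesssim\sum_{i\ge0}\varpi(\tr G(u_i))\lesssim\int_0^h\varpi(\tr G(u))\,\dd\log\det G(u).
\]
The last step uses $\varpi(\tr G(u))\ge\frac12\varpi(\tr G(u_i))$ on $[u_{i+1},u_i]$. By \eqref{eq:Dini}, the right-hand side tends to zero, and \eqref{eq:key} is contradicted.
\end{proof}

\begin{remark}\label{rem:Dini}
For $K=k\id$, condition \eqref{eq:Dini} is equivalent to the square Dini condition $\int_0^1\varpi(z)z^{-1}\dd z<\infty$, whatever $k$ is. For matrix kernels and H\"older continuous $\sigma$, it holds as soon as $\det G(u)\ge(\tr G(u))^q$ for some $q>0$ and all small $u$. This includes every kernel that satisfies condition (A) of \cite{FGWb} and is $\gamma_*$-nondegenerate in the sense of that paper, for any value of $\gamma_*$.
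\end{remark}

\section{Application to scalar and regularly varying kernels}\label{sec:appl}

\subsection{Equal kernels}

Let $k$ be regularly varying at zero with index $H-\frac12$, $H>0$. Karamata's theorem and Potter's bounds \cite[Theorems 1.5.11 and 1.5.6]{BGT87} state that, as $h\searrow0$,
\begin{equation}\label{eq:Karamata}
\int_0^hk\,\dd u\sim\frac{hk(h)}{H+\frac12},\qquad\int_0^hk^2\,\dd u\sim\frac{hk(h)^2}{2H},
\end{equation}
and that for each $\delta>0$ and all small $h$,
\begin{equation}\label{eq:Potter}
|k(v)|\lesssim|k(h)|\,(v/h)^{H-\frac12-\delta},\qquad0<v\le h .
\end{equation}

\begin{lemma}\label{lem:max}
If $K$ is diagonal and each diagonal entry satisfies Theorem~\ref{thm:intro1}(b), then \eqref{eq:max} holds.
\end{lemma}

\begin{proof}
For each entry $k$, it suffices to dominate $k(v)^2/\int_0^hk^2$ on $(0,h)$ by a nonincreasing function whose integral is bounded uniformly in $h$. If $|k|$ is nonincreasing, the function itself will do. If $|k|$ lies between positive constants, take a multiple of $1/h$. In the regularly varying case, \eqref{eq:Karamata} and \eqref{eq:Potter} with $\delta=H/2$ allow a multiple of $h^{-1}(v/h)^{(H\wedge1)-1}$.
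\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
By Lemma~\ref{lem:filtration}, $X$ is Markov with respect to $(\G_t)$. In case (a), \eqref{eq:ND} provides $t_0>0$ and a point $x_0$ in the support of the law of $X_{t_0}$ with $\det(\sigma\sigma\tp)(t_0,x_0)\ne0$. By continuity and Remark~\ref{rem:Dini}, Theorem~\ref{thm:equal}(a) applies. In case (b), Lemma~\ref{lem:max} shows that Theorem~\ref{thm:equal}(b) applies. Finally, $k(t)\id=e^{t\mathsf A}K_0$ forces $K_0$ and $\mathsf A$ to be multiples of the identity.
\end{proof}

\begin{example}[sums of exponentials]
Let $k(t)=\sum_{j=1}^Nc_je^{-\lambda_jt}$ with $N\ge2$, $c_j>0$ and distinct $\lambda_j\geq 0$, as in the multifactor approximations of \cite{AJEE19}. For deterministic $g$, no solution satisfying \eqref{eq:ND} is Markov in its natural filtration. These kernels are outside the scope of \cite[Theorems 1.1 and 1.2]{FGWb}.
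\end{example}

\begin{example}[rough Heston model]
The log-price and the variance $V$ solve \eqref{eq:SVE} with $K^b=K^\sigma=\diag(1,k)$, where $k$ is the fractional kernel with $H\in(0,\frac12)$; see \cite[Section 7]{ALP19}. For correlation $\varrho\in(-1,1)$ and volatility of variance $\nu>0$, we have $\det(\sigma\sigma\tp)=\nu^2(1-\varrho^2)V^2$. So \eqref{eq:ND} holds unless $V\equiv0$. By Theorem~\ref{thm:equal}(b) and Lemmas~\ref{lem:filtration} and~\ref{lem:max}, the pair is not Markov in its natural filtration, for every $H\in(0,\frac12)$. For $\varrho\ne0$, the corresponding example in \cite[Section 5]{FGWb} requires $H>\frac13$.
\end{example}

\subsection{Different kernels}

Together with Lemma~\ref{lem:filtration}, the next result contains Theorem~\ref{thm:intro2}.

\begin{theorem}\label{thm:two}
Let $K^a=\diag(k_1^a,\dots,k_d^a)$ for $a\in\{b,\sigma\}$, where $k_i^a$ is regularly varying at zero with index $H_i^a-\frac12$, $H_i^a>0$. Assume that $H_i^\sigma\ne\frac12$ for at least one $i$, and put $\gamma=\min_iH_i^\sigma$. Suppose that \eqref{eq:ND} and one of the following conditions hold:
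\begin{enumerate}
\item[(a)] $\sqrt t\,|k_i^b(t)|=O(|k_i^\sigma(t)|)$ as $t\searrow0$, for every $i$;
\item[(b)] $b$ is $\chi$-H\"older continuous in $x$, locally uniformly in $t$, where $\chi\in(0,1]$ and $H_i^\sigma<H_i^b+\frac12+\chi\gamma$ for every $i$.
\end{enumerate}
Then $X$ is not Markov.
\end{theorem}

\begin{proof}
\textit{Step 1.} We verify (M). Fix $i$ with $H=H_i^\sigma\ne\frac12$. Choose $z>0$ with $k_i^\sigma(z)\ne0$ that is a Lebesgue point, in the $L^2$ sense, of both $k_i^\sigma$ and $k_i^b$. Let $(\ell_h^b,\ell_h)$ be the $i$-th rows of $K^b(z+\cdot)$ and $K(z+\cdot)$, divided by $\|k_i^\sigma(z+\cdot)\|_{L^2(0,h)}$. Then $\|\ell_h^b\|_{L^1(0,h)}=O(\sqrt h)$, and the $L^2(0,h)$-distance between $\ell_h$ and $\operatorname{sign}(k_i^\sigma(z))h^{-1/2}e_i\tp$ tends to zero. By \eqref{eq:Karamata},
\[
\lim_{h\searrow0}\inf_x\|\ell_h-x\tp K\|^2_{L^2(0,h)}=1-\lim_{h\searrow0}\frac{(\int_0^hk_i^\sigma)^2}{h\int_0^h(k_i^\sigma)^2}=\Big(\frac{H-\frac12}{H+\frac12}\Big)^2>0 .
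\]
Condition \eqref{eq:max} holds by Lemma~\ref{lem:max}. In view of Lemma~\ref{lem:average}, \eqref{eq:key} and \eqref{eq:T}, it remains to show that $\cT'$ is small on average.

\textit{Step 2.} In case (a), \eqref{eq:Karamata} and \eqref{eq:Potter} give $|G(h)^{-1/2}K^b(v)|\lesssim h^{-1}(v/h)^{-1/2}$ for $0<v\le h$. Hence \eqref{eq:maxb} holds, and Lemma~\ref{lem:average} applies.

\textit{Step 3.} In case (b), let $V(u)<\infty$ be the supremum of $\|X_v-\E_sX_v\|_{L^2}$ over $0\le s\le v\le r_0+1$ with $v-s\le u$. Comparing $b(v,X_v)$ with $b(v,\E_sX_v)$, we get $\|b(v,X_v)-\E_sb(v,X_v)\|_{L^2}\lesssim V(v-s)^\chi$. The same bound holds for $\beta_v$. Put $\gamma^b=\min_iH_i^b+\frac12$ and fix a small $\delta>0$. For small $u$, equation \eqref{eq:SVE} gives
\[
V(u)\lesssim u^{\gamma-\delta}+u^{\gamma^b-\delta}V(u)^\chi .
\]
Our assumption implies $\gamma^b>(1-\chi)\gamma$, and so $V(u)\lesssim u^{\gamma-\delta}$. Consequently,
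\[
\|R_t^i-R^i_{t-u}\|_{L^2}\lesssim\|k_i^b\|_{L^1(0,u)}V(u)^\chi\lesssim u^{H_i^b+\frac12+\chi\gamma-2\delta},\qquad G_{ii}(u)\gtrsim u^{2H_i^\sigma+\delta}.
\]
Splitting $(r,t)$ at the times $t-2^{-j}h$, we obtain
\[
\cT'\le\sum_{i=1}^d\sum_{j\ge0}\frac{\E|R^i_t-R^i_{t-2^{-j}h}|^2}{G_{ii}(2^{-j-1}h)}\lesssim\sum_{i=1}^d\sum_{j\ge0}(2^{-j}h)^{2(H_i^b+\frac12+\chi\gamma-H_i^\sigma)-5\delta}.
\]
All exponents are positive for small $\delta$. Thus $\cT'\to0$ uniformly in $t\in I_h$.
\end{proof}

\section{Markov solutions for non-exponential kernels}\label{sec:counter}

\subsection{Encoding the past}

In this section $d=m=1$, $g=0$, and $(\F_t)$ is the augmented Brownian filtration. We construct a continuous adapted process
\begin{equation}\label{eq:open}
X_t=\int_0^tk^b(t-s)\beta_s\,\dd s+\int_0^tk^\sigma(t-s)\sigma(s)\,\dd B_s,
\end{equation}
with $\beta$ progressively measurable and $|\beta|\le1$, such that
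\begin{equation}\label{eq:encode}
X_t\text{ generates }\F_t\text{ up to null sets, for every }t\ge0 .
\end{equation}
Such a process is trivially Markov, and it also solves \eqref{eq:SVE}. Indeed, let $b$ be a Borel function with $|b|\le1$ such that $b(t,X_t)$ is the conditional expectation of $\beta_t$ given $(t,X_t)$ under $e^{-t}\dd t\otimes\P$. For a.e.\ $t$ we then have $b(t,X_t)=\E[\beta_t|X_t]=\beta_t$ a.s.

For an event $E$ and an integrable random variable $\xi$, let $\mathsf e(E,\xi)=\inf_f\E|\1_E-f(\xi)|$, where $f:\R\to[0,1]$ is Borel. A \emph{task} is a triple $(E,I,\varepsilon)$, where $I$ is a compact interval, $E\in\F_r$ for some $0<r<\min I$, and $\varepsilon>0$. A process $X$ \emph{solves} it if $\mathsf e(E,X_t)<\varepsilon$ for all $t\in I$. We need two facts.
\begin{enumerate}
\item[(T1)] If $X$ is continuous in $L^1$ and solves a task, then so does every $X'$ for which $\sup_{t\in I}\E|X_t-X'_t|$ is small enough.
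\item[(T2)] There is a countable family of tasks such that every adapted process that solves all of them satisfies \eqref{eq:encode}.
\end{enumerate}
For (T1), note that the infimum may be restricted to Lipschitz $f$. So $\{\xi:\mathsf e(E,\xi)<\varepsilon\}$ is open in $L^1$, and it contains the compact set $\{X_t:t\in I\}$. For (T2), take rational $r>0$, events $E$ from a countable generator of $\F_r$ modulo null sets, $I=[r+1/j,r+j]$ and $\varepsilon=1/j$ with $j\geq 2$, and use $\F_t=\bigvee_{r<t}\F_r$.

Let $\mathcal C$ be the class of adapted real c\`adl\`ag processes whose jumps lie in a deterministic finite set of times.

\begin{lemma}\label{lem:code}
Let $\varphi\in L^1_{\rm loc}(\R_+)$ be positive, $V\in\mathcal C$, $0<r<s_1\le s_2$, $E\in\F_r$ and $\varepsilon,\delta>0$. There is $w\in\mathcal C$ with $|w|\le\delta$ such that $\varphi\ast(V+w)$ solves $(E,[s_1,s_2],\varepsilon)$. If $V$ vanishes on $[0,r)$, then so does $w$.
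\end{lemma}

\begin{proof}
Take a grid in $[0,s_2]$ that contains $0$, $r$, $s_2$ and the possible jump times of $V$ in this interval. On each cell, let $V'$ be the value of $V$ at the left endpoint, rounded down to $\frac\delta4\mathbb Z$. If the grid is fine enough, there is an event $\Omega_1$ with $\P[\Omega_1]>1-\varepsilon/2$ on which $|V'-V|\le\delta/2$ on $[0,s_2)$, and on which $V'$ has only finitely many paths, say $N$. Let $w^0$ be $V'-V$ truncated at $\pm\delta/2$ on $[0,s_2)$, and zero afterwards.

Since $\F_r$ is atomless, we can partition $\Omega$ into events $E_1,\dots,E_q\in\F_r$ of probability at most $\varepsilon/(2N^2)$, each contained in $E$ or in its complement. On $E_j$ put $w=w^0+\frac\delta22^{-j}\1_{[r,\infty)}$. Fix $s\in[s_1,s_2]$. On $\Omega_1\cap E_j$,
\[
\big(\varphi\ast(V+w)\big)(s)\in\{x_1,\dots,x_N\}+2^{-j}y,\qquad y=\frac\delta2\int_0^{s-r}\varphi(v)\,\dd v>0,
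\]
with deterministic $x_1,\dots,x_N$. Call $j$ ambiguous if $x_i+2^{-j}y=x_{i'}+2^{-j'}y$ for some $i,i'$ and some $j'\ne j$. The differences $2^{-j}-2^{-j'}$ with $j\ne j'$ are pairwise distinct, so at most $N^2$ indices are ambiguous. Let $f$ be the indicator of $\{x_i+2^{-j}y:i\le N,\ E_j\subseteq E\}$. It recovers $\1_E$ on $\Omega_1\cap E_j$ for every unambiguous $j$, and hence outside an event of probability less than $\varepsilon$.
\end{proof}

\subsection{Construction of the examples}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
\textit{Part (c).} By the stochastic Fubini theorem, $\int_0^tk^\sigma(t-s)\,\dd B_s=B_t-(k^b\ast B)(t)$. Hence $X=B$ is a solution.

\textit{Part (b).} We have $k^\sigma=k^b\ast L$ with $L(t)=t^{H^\sigma-H^b-1}/\Gamma(H^\sigma-H^b)$. As $H^\sigma-H^b>\frac12$, the Riemann--Liouville process $U_t=\int_0^tL(t-s)\,\dd B_s$ is well defined and continuous. Equation \eqref{eq:open} becomes $X=k^b\ast(\beta+U)$. Start from $\beta=0$ and enumerate the tasks from (T2). By Lemma~\ref{lem:code}, each of them can be solved by adding to $\beta$ an element of $\mathcal C$ of arbitrarily small supremum norm. Choose these corrections so small that their norms sum to at most $1$ and that, by (T1), all later corrections together leave each solved task solved. The uniform limit $\beta$ gives \eqref{eq:encode}.

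\textit{Part (a).} Put $M_t=\int_0^t\beta_s\dd s+\int_0^t\1_{\mathsf F}(s)\,\dd B_s$ in this part, so that $X_t=\int_0^tk(t-s)\,\dd M_s$. We now modify both $k$ and $\beta$, starting from $k=0$ and $\beta=0$. As long as all kernels and drifts are bounded by $1$, the process $X$ is continuous in $L^1$, and two pairs $(k,\beta)$, $(\overline k,\overline\beta)$ satisfy
\begin{equation}\label{eq:stab}
\sup_{t\le T}\E|X_t-\overline X_t|\lesssim_T\|k-\overline k\|_{L^2(0,T)}+\|\beta-\overline\beta\|_\infty .
\end{equation}

\textit{Step 1.} Suppose that $k$ is smooth and vanishes on $[0,u_0]$, and that $\beta\in\mathcal C$. Let $(E,I,\varepsilon)$ be a task with $E\in\F_r$, and let $u\in(0,u_0)$ satisfy $I-u\subset(r,\infty)\setminus\mathsf F$. We claim that the task can be solved by adding to $k$ a smooth nondecreasing step of arbitrarily small height that rises in an arbitrarily short interval $[u,u']$, and by adding to $\beta$ an arbitrarily small element of $\mathcal C$.

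Write $I-u=[s_1,s_2]$, and choose $s_0\in(r,s_1)$ with $[s_0,s_2]\cap\mathsf F=\emptyset$. First replace $k$ by $k+\theta\1_{[u,\infty)}$, where $\theta>0$ is small. The new process satisfies
\[
X_{s+u}=\theta M_s+\int_0^sk'(s+u-v)M_v\,\dd v ,
\]
so $X_{s+u}$ is $\F_s$-measurable. On $[s_0,s_2]$ we have $\dd M_s=\beta_s\dd s$. Since $k'(u)=0$, it follows that $X_{s+u}=\int_0^sV_v\,\dd v$ for $s\in[s_1,s_2]$, where
\[
V_v=\1_{[s_0,s_2)}(v)\Big(\theta\beta_v+\int_0^vk''(v+u-y)M_y\,\dd y\Big)+\1_{[s_0,s_1)}(v)\frac{X_{s_0+u}}{s_1-s_0}.
\]
Clearly $V\in\mathcal C$. Apply Lemma~\ref{lem:code} with $\varphi=1$ and with $s_0$ in place of $r$. We obtain an arbitrarily small $w\in\mathcal C$ that vanishes before $s_0$. The linear Volterra equation
\[
\theta\beta'_s+\int_{s_0}^sk'(s+u-v)\beta'_v\,\dd v=w_s,\qquad s\in[s_0,s_2),
\]
is solved by means of its resolvent. Extended by zero, the solution $\beta'$ belongs to $\mathcal C$, and $\|\beta'\|_\infty\lesssim_\theta\|w\|_\infty$. Adding $\beta'$ to $\beta$ changes $X_{s+u}$ by exactly $\int_0^sw_v\dd v$ for $s\in[s_1,s_2]$. Hence the task is solved. By (T1) and \eqref{eq:stab}, it remains solved when $\theta\1_{[u,\infty)}$ is replaced by a sufficiently steep smooth step. This proves the claim.

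\textit{Step 2.} Let $(E,I,\varepsilon)$ be an arbitrary task with $E\in\F_r$, and let the current kernel vanish on $[0,u_0]$. As $\mathsf F$ is closed and nowhere dense, every $t\in I$ has some $u\in(0,u_0/2)$ with $t-u\in(r,\infty)\setminus\mathsf F$. By compactness, $I$ is covered by compact intervals $I_1,\dots,I_q$ with $I_l-u_l\subset(r,\infty)\setminus\mathsf F$. After a small perturbation and relabelling, $u_0/2>u_1>\dots>u_q>0$. Step 1 solves the tasks $(E,I_l,\varepsilon)$ one after the other, because the kernel vanishes on $[0,u_l]$ after the $l$-th of them.

Do this successively for all tasks from (T2). As in part (b), use (T1) and \eqref{eq:stab} to make the corrections so small that solved tasks remain solved in the limit, and that the limits satisfy $|k|,|\beta|\le1$. The limiting kernel is a sum of smooth steps with positive summable heights, rising on disjoint intervals that accumulate only at zero. It therefore has the stated properties. It is also absolutely continuous, so $X=k'\ast M$ has continuous paths. By (T2), the process $X$ satisfies \eqref{eq:encode}.
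\end{proof}

\end{document}
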